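\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Lk}{\Lambda^{*k}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Res}{Res}

\title[Almost primes without the shifted moments conjecture]{Almost primes in short intervals and long Dirichlet polynomials without the shifted moments conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baluyot, Conrey, Irfan and Snaith evaluated the mean square of long truncations of $(\zeta'/\zeta)^k$, and the variance of $\Lk$ in short intervals and in progressions, assuming two shifted moment conjectures. Working under the same Riemann hypotheses, we show that both conjectures fail, for every $k$, in the ranges used. For the mean square and the short-interval variance we replace them by conditions that are necessary as well as sufficient. We prove the derivative relation between the two leading coefficients without any conjecture. For progressions we prove the predicted asymptotic under GRH alone, for every $k$ and almost every prime modulus $q$, simultaneously for all lengths up to $q^{3/2-\varepsilon}$.
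\end{abstract}
\maketitle

\section{Introduction}

This paper concerns three mean values attached to the $k$-fold Dirichlet convolution $\Lk$ of the von Mangoldt function. Baluyot, Conrey, Irfan and Snaith \cite{BCIS} expressed all three through a function $\delta_k$ from random matrix theory, conditionally on shifted moment conjectures. We determine exactly what is needed for the first two evaluations. We prove the third for almost all prime moduli, in a range that passes the first breakpoint of $\delta_k$.

As in \cite{BCIS}, the Riemann Hypothesis (RH) is assumed, and its generalisation to Dirichlet $L$-functions (GRH) is assumed for progressions. A proof of GRH has recently been announced; see Liu's account \cite{Liu} of Alp\"oge's construction. We keep both as hypotheses. The integer $k\ge1$ is fixed, and $\LL=\log T$ unless stated otherwise.

\subsection{Long polynomials}
Put
\[
Z(s)=\Bigl(-\frac{\zeta'}{\zeta}(s)\Bigr)^k,\qquad g_1(x)=\Res_{s=1}Z(s)x^{s-1},\qquad E(x)=\sum_{n\le x}\Lk(n)-\int_0^xg_1(u)\,du .
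\]
The mean square of the truncated series, with its polar term removed, is
\[
\mathcal I_k(T,N)=\frac1T\int_0^T|A_N(t)|^2dt,\qquad A_N(t)=\int_{(0,N]}x^{-1/2-it}\,dE(x).
\]
Let $\mathcal M_k(\alpha)$ be the limit of $\LL^{-2k}\mathcal I_k(T,N)$ as $T\to\infty$ with $N=T^{\alpha+o(1)}$.

Every limit of this kind is taken along all such sequences. Its existence on an open interval of $\alpha$ therefore means locally uniform convergence to a continuous function. In \cite{BCIS} this convention is used for progressions, and the exponent is exactly $\alpha$ elsewhere. So our conclusions contain theirs, while our converse statements presuppose the uniformity.

Conjecture 1 of \cite{BCIS}, with the sign of $z_2$ reversed and $z=z_1+z_2$, asserts that
\begin{multline}\label{conj}
\frac1T\int_0^TZ(\tfrac12+z_1+it)Z(\tfrac12+z_2-it)\,dt\\
=\LL^{2k}\Phi_k(z\LL)+O\bigl(\LL^{2k-1+\xi}(1+\min(|z|,1)\LL)^{-\theta}\bigr)
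\end{multline}
for $\Re z_1,\Re z_2>0$, $\Re z\le3/\LL$ and $|\Im z|,|\Im z_2|\le Y$. The function $\Phi_k$ is defined in Section~\ref{rmt}, and the exponents prescribed in \cite{BCIS} always satisfy $1+\xi<\theta\le2k$. Following the treatment of $\zeta^k$ by Bettin and Conrey \cite{BC}, Theorem 2.2 of \cite{BCIS} evaluates $\mathcal M_k$ from \eqref{conj} with $Y=T^\gamma$, where $\gamma>1$.

\subsection{Von Mangoldt convolutions in short intervals}
With $\Delta_k(x;h)=E(x+h)-E(x)$, define
\[
\mathcal V_k(X,H)=\frac1{XH}\int_X^{2X}\Delta_k(x;H)^2dx,\qquad
\mathcal J_k(T,N)=T\int_0^N\Delta_k(x;x/T)^2\frac{dx}{x^2}.
\]
Let $\mathcal D_k(\alpha)$ be the limit of $\LL^{1-2k}\mathcal V_k(X,X/T)$ for $X=T^{\alpha+o(1)}$. Theorem 2.3 of \cite{BCIS} gives $\mathcal D_k=\delta_k$ from \eqref{conj} with $Y=\LL^\eta$, and $\mathcal D_k=\mathcal M_k'$ from \eqref{conj} with $Y=T^\gamma$.

For $k=1$, Goldston and Montgomery \cite{GM} showed that the asymptotic for $\mathcal V_1$ is equivalent to the strong pair correlation conjecture. Goldston, Gonek and Montgomery \cite{GGM} connected $\mathcal J_1$, pair correlation and the second moment of $\zeta'/\zeta$ in the same way. Farmer, Gonek, Lee and Lester \cite{FGLL} treated higher products under additional hypotheses on the zeros. Rodgers \cite{R2} showed under RH that the full GUE conjecture is equivalent to a statement about primes, and deduced from it weighted covariances for almost primes. Our use of Plancherel's formula follows these papers. Here a single $k$ is treated at a time, and the cutoffs are sharp.

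\subsection{Von Mangoldt convolutions in arithmetic progressions}
Let $\zeta_q(s)=\sum_{(n,q)=1}n^{-s}$. For a prime $q$ put
\[
\mathcal W_k(X;q)=\frac1X\sum_{a=1}^{q-1}\Bigl|\sum_{\substack{n\le X\\ n\equiv a\ (q)}}\Lk(n)-\frac1{q-1}\Res_{s=1}\Bigl(-\frac{\zeta_q'}{\zeta_q}(s)\Bigr)^k\frac{X^s}s\Bigr|^2 .
\]
Conjecture 2 of \cite{BCIS} is \eqref{conj} with $\LL=\log q$ and with the left side replaced by the mean of $(L'/L)^k(\frac12+z_1,\chi)(L'/L)^k(\frac12+z_2,\bar\chi)$ over $\chi\bmod q$. From it, with $Y$ a power of $q$, their Theorem 2.4 gives $\mathcal W_k(X;q)\sim\delta_k(\alpha)(\log q)^{2k-1}$ for $X=q^{\alpha+o(1)}$ and $k\ge4$.

For $k=1$ and under GRH, Hooley \cite{H} obtained the asymptotic on average over all moduli for $\alpha<2$. Friedlander and Goldston \cite{FG} obtained it for almost all moduli for $\alpha<4/3$; see also \cite{GY}. Rodgers and Soundararajan \cite{RS} proved the analogue of Hooley's theorem for divisor functions.

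\subsection{Random matrix theory}\label{rmt}
Let
\[
I_k(n;N)=\int_{U(N)}\Bigl|\sum_{\substack{i_1+\dots+i_k=n\\ i_1,\dots,i_k\ge1}}\operatorname{Tr}U^{i_1}\cdots\operatorname{Tr}U^{i_k}\Bigr|^2dU,\qquad
\delta_k(\alpha)=\lim_{N\to\infty}\frac{I_k(\lfloor\alpha N\rfloor;N)}{N^{2k-1}} .
\]
Irfan \cite{I} proved that the limit exists, and that it is a continuous piecewise polynomial with finitely many pieces which vanishes at $0$. Put
\[
M_k(\alpha)=\int_0^\alpha\delta_k(u)\,du,\qquad \Phi_k(w)=\int_0^\infty e^{-w\alpha}\delta_k(\alpha)\,d\alpha\quad(\Re w>0).
\]
Then $\Phi_k(2+iy)\ll(1+|y|)^{-2}$. The main term in \eqref{conj} is written in \cite{BCIS} as a contour integral. Its inverse Laplace transform is identified with $\delta_k$ in the proof of their Theorem 2.4.

\section{Results}

Write $\widetilde\psi(z)=\int_0^\infty\psi(x)x^{z-1}dx$ and
\[
C_T(z)=\frac1T\int_0^TZ(\tfrac12+\tfrac z2+it)Z(\tfrac12+\tfrac z2-it)\,dt .
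\]
For real $z$ this is the $2k$-th absolute moment of $\zeta'/\zeta$. We use three conditions.

\begin{itemize}
\item[(A)] For each real $w\in[1,2]$ one has $C_T(w/\LL)\sim\Phi_k(w)\LL^{2k}$.
\item[(B$_{\alpha_0}$)] For each $0<\alpha<\alpha_0$ one has $\Delta_k(x;h)=o(x^{1/2}(\log x)^k)$, uniformly for $0\le h\le x^{1-1/\alpha}$.
\item[(C)] For each $\alpha>0$ and each real $\psi\in C_c^\infty(0,\infty)$, with $X=T^{\alpha+o(1)}$ and $z=2/\LL+iy$,
\[
\lim_{U\to\infty}\limsup_{T\to\infty}\ \LL^{1-2k}\Bigl|\int_{|y|\ge U/\LL}C_T(z)X^z\widetilde{\psi^2}(z)\,dy\Bigr|=0 .
\]
\end{itemize}
Condition (A) involves only real shifts and no rate of convergence. Condition (B$_2$) always holds, since $\Lk(n)\le(\log n)^k$.

\begin{theorem}\label{thmM}
Assume RH. Then $\mathcal M_k=M_k$ on $(0,\infty)$ if and only if \textup{(A)} and \textup{(B$_\infty$)} hold. Condition \textup{(A)} alone is equivalent to
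\begin{equation}\label{Jasy}
\mathcal J_k(T,T^\alpha)\sim M_k(\alpha)\LL^{2k}\qquad\text{for all }\alpha>0 .
\end{equation}
It implies that $\mathcal M_k=M_k$ on $(0,2)$. For each $\alpha\ge2$ it implies that $\mathcal I_k(T,N)\sim M_k(\alpha)\LL^{2k}$ for $N=T^{\alpha+o(1)}$ outside a set of measure at most $T^{-1+o(1)}$ with respect to $dN/N$.
\end{theorem}

\begin{theorem}\label{thmD}
Assume RH. Then $\mathcal D_k=\delta_k$ on $(0,\infty)$ if and only if \textup{(A)} and \textup{(C)} hold. For \textup{(C)} it is enough that, for some $c,\eta>0$,
\begin{equation}\label{decay}
C_T(2/\LL+iy)\ll\LL^{2k}(1+\min(|y|,1)\LL)^{-1-c}\qquad(|y|\le\LL^\eta).
\end{equation}
\end{theorem}

The derivative relation requires neither a moment conjecture nor RH.

\begin{theorem}\label{thmDer}
Let $1<\alpha_0\le\infty$, and suppose that $\mathcal D_k$ exists on $(0,\alpha_0)$. Then $\mathcal M_k$ exists on $(0,\alpha_0)$ if and only if \textup{(B$_{\alpha_0}$)} holds. In that case $\mathcal M_k'=\mathcal D_k$ there.
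\end{theorem}

For progressions the moment conjecture can be removed, at the cost of a sparse set of moduli and a restriction on $\alpha$.

\begin{theorem}\label{thmQ}
Assume GRH, and let $k\ge1$ and $\varepsilon>0$. There are $c>0$ and a set of primes, with $O(Q^{1-c})$ members up to $Q$, such that for all other odd primes $q$
\[
\mathcal W_k(X;q)=\delta_k\Bigl(\frac{\log X}{\log q}\Bigr)(\log q)^{2k-1}+O\bigl((\log q)^{2k-2}\log\log q\bigr)
\]
uniformly for $2\le X\le q^{3/2-\varepsilon}$.
\end{theorem}

We do not prove (A), which for $k=1$ amounts to the pair correlation conjecture \cite{GGM}. Nor do we reach every prime $q$, or the exponent $2$ in place of $3/2$. The next statement shows that the hypotheses of \cite{BCIS} do have to be replaced.

\begin{proposition}\label{false}
Let $k\ge1$ and $\eta>0$. Under RH, \eqref{conj} is false for $Y=\LL^\eta$. Under GRH, so is its analogue for characters. Under RH and for $Y=T^\gamma$ with $\gamma>1$, \eqref{conj} is false even with the error term $o(\LL^{2k})$.
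\end{proposition}

The first two failures come from lower order terms of size at most $\LL^{2k-2}$, which are compatible with (A) and with \eqref{decay} for $c\le1$. The last concerns the main term.

Three lemmas are needed for Theorems~\ref{thmM}--\ref{thmDer}. Put $\widehat G(s)=s\int_0^\infty G(x)x^{-s-1}dx$ and $\omega_T(s)=T\int_1^{1+1/T}u^{s-1}du$. If $x^{-\sigma}G(x)$ lies in $L^1\cap L^2(dx/x)$, Plancherel's formula gives
\begin{equation}\label{planch}
T\int_0^\infty|G(x+x/T)-G(x)|^2\frac{dx}{x^{1+2\sigma}}=\frac1{2\pi T}\int_\R|(\widehat G\omega_T)(\sigma+it)|^2dt .
\end{equation}
For $\frac12\le\sigma\le1$ and $T\ge\frac13$ we have $\omega_T(\sigma+it)\ll\min(1,T/|t|)$. For large $T$ and $|t|\le T$ we have $|\omega_T(\sigma+it)|\gg1$. The first lemma is a form of the Tauberian step in \cite{GM}, and the second uses the averaging device of Saffari and Vaughan \cite{SV}.

\begin{lemma}\label{taub}
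Let $F=F_T\ge0$ be even, with $\int_0^{\lambda T}F\ll\lambda^{3/2}T$ uniformly for $\lambda\ge1$, and let $\sigma=\sigma_T\in[\frac12,1]$. Then, along any sequence $T\to\infty$, the statements
\[
\frac1{\lambda T}\int_0^{\lambda T}F(t)\,dt\to m\quad(\text{all }\lambda>0),\qquad
\frac1{2\pi\lambda T}\int_\R F(t)|\omega_{\lambda T}(\sigma+it)|^2dt\to m\quad(\text{all }\lambda>0)
\]
are equivalent.
\end{lemma}

\begin{lemma}\label{shape}
One has $\mathcal D_k(\alpha)=m$ if and only if, for $X=T^{\alpha+o(1)}$ and all $\phi\in C_c(0,\infty)$,
\[
\LL^{1-2k}\int_0^\infty\phi(x/X)\,d\mathcal J_k(T,x)\longrightarrow m\int_0^\infty\phi(x)\frac{dx}x .
\]
\end{lemma}

\begin{lemma}\label{sharp}
Let $1<\alpha_0\le\infty$ and let $m$ be a function on $(0,\alpha_0)$. Then $\mathcal M_k=m$ on $(0,\alpha_0)$ if and only if \textup{(B$_{\alpha_0}$)} holds and
\begin{equation}\label{Jm}
\LL^{-2k}\mathcal J_k(T,N)\to m(\alpha)\qquad(N=T^{\alpha+o(1)},\ 0<\alpha<\alpha_0).
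\end{equation}
\end{lemma}

Three more are needed for Theorem~\ref{thmQ}. In these, $N$ is large, $\LL=\log N$, and $U\lessapprox V$ means $U\ll N^\epsilon V$ for every $\epsilon>0$. The first turns an upper bound for small moduli into cancellation for most large moduli.

\begin{lemma}\label{large}
Let $f$ be a real sequence supported on $[1,N]$. Suppose that
\begin{equation}\label{hyp}
\sum_{n\in\mathbb Z}\Bigl|\sum_{j=1}^Jf(n+sj)\Bigr|^2\le BJ
\end{equation}
for all positive integers $s\le N^{2/3}$ and $J\le N^{1/3}$. Then, for $N^{2/3}\le Q\le N$,
\[
\sum_{Q<q\le2Q}\max_X\Bigl|\sum_{j\ge1}\sum_{n\le X}f(n)f(n-qj)\Bigr|^2\lessapprox N^{2/3}B^2 .
\]
\end{lemma}

We apply it after subtracting a truncated Ramanujan expansion, a device used for the primes in \cite{FG}. With $c_r$ the Ramanujan sum, let
\[
g_r(x)=\frac1{\varphi(r)}\Res_{z=1}x^{z-1}\sum_{n\ge1}\frac{\Lk(n)c_r(n)}{n^z}.
\]

\begin{lemma}\label{main}
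For $1\le r,x\le N$ one has $g_r(x)\ll\LL^{k-1}/\varphi(r)$ and $xg_r'(x)\ll\LL^{k-2}/\varphi(r)$. There is a non-zero homogeneous polynomial $H_k(u,v)$ of degree $2k-1$, divisible by $v$, such that
\begin{align}
\sum_{r\le R}\varphi(r)g_r(X)^2&=H_k(\log X,\log R)+O(\LL^{2k-2}\log\LL)&&(1\le R,X\le N),\label{arith}\\
\delta_k(\alpha)&=\frac{k!\,\alpha^{2k-1}}{(2k-1)!}-H_k(\alpha,\max(\alpha-1,0))&&(0<\alpha\le2).\label{delta}
\end{align}
\end{lemma}

\begin{lemma}\label{upper}
Assume GRH and let $1\le P\le N^{1/3}$. On $[1,N]$ put $f^\sharp=\sum_{r\le P}c_rg_r$ and $f^\flat=\Lk-f^\sharp$, and extend both by zero. For $s\le N^{2/3}$ and $sJ\le3N$,
\[
\sum_{n\in\mathbb Z}\Bigl|\sum_{j=1}^Jf^\flat(n+sj)\Bigr|^2\lessapprox NJ\bigl(1+\one_{s>P}\,J/P\bigr).
\]
\end{lemma}

\section{Proof of results}

\subsection{Proof of Lemma~\ref{taub}}
On passing to a subsequence, we may assume that $F(T\tau)\,d\tau$ converges vaguely to an even measure $\rho$, with $\rho([-\lambda,\lambda])\ll\lambda^{3/2}$ for $\lambda\ge1$. The first statement says that $\rho=m\,d\tau$.

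The kernel $|\omega_{\lambda T}(\sigma+iT\tau)|^2$ is $O_\lambda(\min(1,\tau^{-2}))$ and tends locally uniformly to $2\lambda^2(1-\cos(\tau/\lambda))/\tau^2$. So the second statement says that
\[
\int_\R\frac{1-\cos h\tau}{\tau^2}\,d\rho(\tau)=\pi m|h|\qquad(h\in\R).
\]
This holds for $\rho=m\,d\tau$. Conversely, differentiate it twice in the sense of distributions. The Fourier transform of $\rho$ is then $2\pi m$ times the Dirac mass at $0$, so $\rho=m\,d\tau$.\qed

\subsection{Proof of Lemma~\ref{shape}}
Put $H=X/T$ and $D(x,h)=\Delta_k(Xx;Hh)(H\LL^{2k-1})^{-1/2}$. We may multiply $X$ and $T$ by bounded factors. Thus $\mathcal D_k(\alpha)=m$ says that $\int_\lambda^{2\lambda}D(x,c)^2dx\to mc\lambda$ for all $c,\lambda>0$. Summing over dyadic intervals identifies every vague limit, so this is equivalent to the vague convergence
\[
D(x,c)^2dx\to mc\,dx\quad\text{on }(0,\infty).
\]
The second condition of the lemma says that $D(x,cx)^2dx\to mcx\,dx$ vaguely. In both cases the convergence is locally uniform in $c$. Integrating over $c$, either one gives $D(x,h)^2dx\,dh\to mh\,dx\,dh$ vaguely on $(0,\infty)^2$.

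Conversely, assume this last convergence, and let $h_0(x)$ be $1$ or $x$. We have
\[
D(x,h_0)=D(x,h_0+u)-D(x+h_0/T,u).
\]
Take $L^2$ norms for the measure $\epsilon^{-1}\phi(x)\,dx\,du$ on $\epsilon\le u\le2\epsilon$, where $\phi\ge0$. In the limit, the first term on the right has squared norm $m\int\phi h_0\,dx+O(\epsilon)$, and the second has squared norm $O(\epsilon)$. Letting $\epsilon\to0$ gives both conditions.\qed

\subsection{Proof of Lemma~\ref{sharp}}
Apply \eqref{planch} with $\sigma=\frac12$ and $G(x)=E(\min(x,N))$. With $N^-=N/(1+1/T)$ it reads
\begin{equation}\label{ident}
\mathcal I^*(T,N):=\frac1{2\pi T}\int_\R|A_N(t)\omega_T(\tfrac12+it)|^2dt=\mathcal J_k(T,N^-)+\mathcal B(T,N),
\end{equation}
where
\[
\mathcal B(T,N)=T\int_{N^-}^N|E(N)-E(x)|^2\frac{dx}{x^2}.
\]
For $T\ge N\ge2$, the mean value theorem for Dirichlet polynomials, with Plancherel's formula for the polar term, gives $\mathcal I_k(T,N)\ll(\log N)^{2k}$. Splitting the integral in \eqref{ident} dyadically, we get
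\begin{equation}\label{mvt}
\mathcal I_k(T,N)+\mathcal J_k(T,N^-)\ll(\log N)^{2k}\qquad(T\ge N\ge2).
\end{equation}

We claim that $\mathcal M_k=m$ on $(0,\alpha_0)$ is equivalent to
\begin{equation}\label{Istar}
\LL^{-2k}\mathcal I^*(T,N)\to m(\alpha)\qquad(N=T^{\alpha+o(1)},\ 0<\alpha<\alpha_0).
\end{equation}
Since $\mathcal I_k\ll\mathcal I^*$, either statement gives $\mathcal I_k(T',N)\ll\LL^{2k}$ for $T\le T'\le N$, by local uniformity. For $T'>N$ use \eqref{mvt}. Lemma~\ref{taub} with $F=\LL^{-2k}|A_N|^2$ now proves the claim.

Condition (B$_{\alpha_0}$) gives $\mathcal B=o(\LL^{2k})$, so together with \eqref{Jm} it implies \eqref{Istar}.

Conversely, assume \eqref{Istar}. The substitution $y=x(1+u)$ shows that
\begin{equation}\label{Bavg}
\int_N^{2N}\mathcal B(T,y)\frac{dy}y\le T\int_0^{1/T}u\,\mathcal J_k(1/u,2N)\,du\le\frac1T\sup_{T'\ge T}\mathcal J_k(T',2N).
\end{equation}
The supremum is $O(\LL^{2k})$ by \eqref{ident}--\eqref{Istar}. So there are $y_1\in[N/2,N]$ and $y_2\in[2N,4N]$ with $\mathcal B(T,y_i)=o(1)$. As $\mathcal J_k(T,\cdot)$ is increasing, \eqref{ident} at $y_1$ and $y_2$ gives \eqref{Jm}.

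Returning to \eqref{ident}, we find that $\mathcal B(T,N)=o(\LL^{2k})$ for every $N=T^{\alpha+o(1)}$. That is, $|E(N)-E(x)|^2$ has mean value $o(N\LL^{2k})$ over $x\in[N^-,N]$. If $0\le h\le N/(4T)$, the intervals attached to $N$ and $N+h$ overlap in a positive proportion of their length. Hence $\Delta_k(N;h)=o(N^{1/2}\LL^k)$. Taking $T=N^{1/\alpha}/4$ gives (B$_{\alpha_0}$).\qed

\subsection{Proof of Lemma~\ref{large}}
We begin with the Rademacher--Menshov argument. An interval of integers in $[1,J]$ is a disjoint union of $O(\log2J)$ binary intervals $(2^ab,2^a(b+1)]$. At most $J/2^a$ binary intervals of length $2^a$ lie in $[1,J]$. Hence, if \eqref{hyp} holds for a given $s$ and all lengths up to $J$, then
\begin{equation}\label{RM}
\sum_n\sum_{D\in\mathcal P_n}\Bigl|\sum_{j\in D}f(n+sj)\Bigr|^2\ll BJ(\log2J)^2
\end{equation}
for any families $\mathcal P_n$ of disjoint intervals in $[1,J]$.

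Write $e(x)=e^{2\pi ix}$, $S_I(\beta)=\sum_{n\in I}f(n)e(n\beta)$ and $S=S_{[1,N]}$. With $R=N/Q$ and $q>Q$, put
\[
F(q,I)=\sum_{j\ge1}\sum_{n\in I}f(n)f(n-qj)=\sum_{1\le j\le R}\int_0^1S_I(\beta)\overline{S(\beta)}e(-qj\beta)\,d\beta .
\]
By binary decomposition of $[1,X]$, it suffices to prove $\sum_I\sum_q|F(q,I)|^2\lessapprox N^{2/3}B^2$ when $I$ runs over a family of disjoint intervals. Let $\nu_I$ be the measure $|S_IS|\,d\beta$ on $\R/\mathbb Z$, and let
\[
\mathcal N_I(Y)=\sum_{1\le j_1,j_2\le Y}(\nu_I\otimes\nu_I)\bigl\{(\beta_1,\beta_2):\|j_1\beta_1-j_2\beta_2\|\le Y/N\bigr\}.
\]
Majorise the range of $q$ by a non-negative weight with Fourier transform supported in $[-1/Q,1/Q]$. Poisson summation then gives $\sum_q|F(q,I)|^2\ll Q\mathcal N_I(R)$.

If $(j_1,j_2)$ satisfies the conditions for $Y=R$, then $(lj_1,lj_2)$ satisfies them for $Y=N^{1/3}$, for each positive integer $l\le N^{1/3}/R$. By the divisor bound, any pair arises in this way $\lessapprox1$ times. Therefore
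\[
\sum_{Q<q\le2Q}|F(q,I)|^2\lessapprox QRN^{-1/3}\mathcal N_I(N^{1/3})=N^{2/3}\mathcal N_I(N^{1/3}).
\]
Majorising the condition $\|\cdot\|\le N^{-2/3}$ by a Fej\'er kernel, we have
\[
\mathcal N_I(N^{1/3})\ll N^{-2/3}\sum_{0\le s\le N^{2/3}}\Bigl|\int\sum_{1\le j\le N^{1/3}}e(js\beta)\,d\nu_I(\beta)\Bigr|^2 .
\]
It remains to show that the right side, summed over $I$, is $\lessapprox B^2$. The case $J=1$ of \eqref{hyp} gives $\|S\|_2^2\le B$. So $s=0$ contributes at most $\sum_I\|S_I\|_2^2\|S\|_2^2\le B^2$.

For $s\ge1$, put $K_J(x)=J^{-1}|\sum_{j=1}^Je(jx)|^2$. The inner sum is $\ll\sum_JK_J(s\beta)$, with $J$ running over the powers of two in $[1,N^{1/3}]$. By Cauchy--Schwarz and Parseval, followed by \eqref{hyp} and \eqref{RM},
\[
\sum_I\Bigl(\int K_J(s\beta)\,d\nu_I\Bigr)^2\le\int_0^1K_J(s\beta)|S|^2d\beta\ \sum_I\int_0^1K_J(s\beta)|S_I|^2d\beta\ll B^2\LL^2 .
\]
Summing over $J$ and $s$ completes the proof.\qed

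\subsection{Proof of Lemma~\ref{main}}
For a finite list $\mathbf v=(v_i)$ and a set $J$ of its indices, write $v_J=\sum_{i\in J}v_i$. Define
\[
\Pi(u;\mathbf v)=\sum_{j=0}^{k-1}\frac{(-1)^jk!}{(k-j)!\,(k-j-1)!}\sum_{|J|=j}(u-v_J)^{k-j-1}\prod_{i\in J}v_i .
\]
For a possibly empty tuple $a=(a_1,\dots,a_j)$ of positive integers with sum $|a|$, let $m_a(\mathbf v)=\sum v_{i_1}^{a_1}\cdots v_{i_j}^{a_j}$, summed over distinct indices. Then $\Pi^2$ is a linear combination of the expressions $u^{2k-2-|a|}m_a(\mathbf v)$, with coefficients depending only on $k$. Define $H_k(u,v)$ by replacing each $m_a(\mathbf v)$ with
\[
\kappa_a(v)=\int_{(0,\infty)^j}\Bigl(v-\sum x_i\Bigr)_+\prod x_i^{a_i-1}dx=\frac{\prod(a_i-1)!}{(|a|+1)!}\,v^{|a|+1}.
\]
It contains the term $u^{2k-2}v/(k-1)!^2$, so it is not zero.

\emph{The arithmetic sum.} Separating the primes that divide $r$, we have
\begin{gather*}
\sum_n\frac{\Lk(n)c_r(n)}{n^z}=\sum_{j=0}^k\binom kjD_j(z)\Bigl(-\frac{\zeta_r'}{\zeta_r}(z)\Bigr)^{k-j},\\
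D_j(z)=\sum_{d_1,\dots,d_j\mid r^\infty}c_r(d_1\cdots d_j)\prod_i\frac{\Lambda(d_i)}{d_i^z}.
\end{gather*}
We compute the residue on the circle $|z-1|=1/\LL$. There $-\zeta_r'/\zeta_r(z)=(z-1)^{-1}+O(\log\LL)$. Also $|c_r(d_1\cdots d_j)|\le\prod(r,d_i)$, and for $p^\nu\Vert r$
\[
\sum_{b\ge1}(r,p^b)|p^{-bz}|\log p\ll\log p^\nu .
\]
Thus $D_j\ll\LL^j$, which gives the bounds for $g_r$ and $g_r'$.

If $p^\nu\Vert r$ with $\nu\ge2$, then $c_r(d)=0$ unless $p\mid d$. In that case $\varphi(r)g_r(X)\ll\LL^{k-2}\log p^\nu$. So the non-squarefree $r$ contribute $O(\LL^{2k-3})$ to \eqref{arith}.

Let $r$ be squarefree. The terms of $D_j$ in which the $d_i$ are not distinct primes contribute $\ll\LL^{j-1}\sum_{p\mid r}(\log p)/p\ll\LL^{j-1}\log\LL$. In the other terms $c_r(d_1\cdots d_j)=\mu(r)(-1)^j\prod(d_i-1)$, and we may replace $d_i-1$ by $d_i$ with the same error. Hence
\[
\varphi(r)g_r(X)=\mu(r)\Pi\bigl(\log X;(\log p)_{p\mid r}\bigr)+O(\LL^{k-2}\log\LL).
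\]
If $d$ has boundedly many prime factors and $x\ge1$, then $\sum_{r\le x,(r,d)=1}\mu^2(r)/\varphi(r)=(\varphi(d)/d)\log x+O(1)$. With Mertens' theorem this gives
\begin{align*}
\sum_{r\le R}\frac{\mu^2(r)}{\varphi(r)}m_a\bigl((\log p)_{p\mid r}\bigr)
&=\sum_{p_1\cdots p_j\le R}\log\frac R{p_1\cdots p_j}\prod_i\frac{(\log p_i)^{a_i}}{p_i}+O(\LL^{|a|})\\
&=\kappa_a(\log R)+O(\LL^{|a|}).
\end{align*}
This proves \eqref{arith}.

\emph{The matrix integral.} Here $N$ is the matrix size, and we use the notation of \cite[Chapter I]{M} for symmetric functions. Let $F=\sum_{i_1+\dots+i_k=n}p_{i_1}\cdots p_{i_k}$. By Schur orthogonality, $I_k(n;N)=\sum_{\ell(\lambda)\le N}\langle F,s_\lambda\rangle^2$. Conjugating $\lambda$ changes $\langle F,s_\lambda\rangle$ only by the sign $(-1)^{n-k}$. For $n\le2N$ we therefore have
\[
I_k(n;N)=\langle F,F\rangle-\sum_{0\le m<n-N}\ \sum_{\nu\vdash m}\langle F,s_{(n-m,\nu)}\rangle^2 ,
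\]
and
\[
\langle F,F\rangle=k!\sum_{i_1+\dots+i_k=n}i_1\cdots i_k=k!\binom{n+k-1}{2k-1}.
\]

Expanding the Jacobi--Trudi determinant along its first row gives $s_{(n-m,\nu)}=\mathsf Bs_\nu$, where $\mathsf B=\sum_j(-1)^jh_{n-m+j}e_j^\perp$ is Bernstein's operator. By a change of orthonormal basis, the sum over $\nu$ equals $\sum_\nu z_\nu^{-1}\langle F,\mathsf Bp_\nu\rangle^2$.

The operator $\sum(-1)^je_j^\perp$ is the substitution $p_i\mapsto p_i-1$. Moreover $p_i^\perp=i\,\partial/\partial p_i$, and pairing a function of degree $l$ with $h_l$ sets every $p_i$ equal to $1$. Hence
\begin{align*}
(-1)^{\ell(\nu)}\langle F,\mathsf Bp_\nu\rangle&=\sum_{j<k}\frac{(-1)^jk!}{(k-j)!}\sum_{|J|=j}\binom{n-\nu_J-1}{k-j-1}\prod_{i\in J}\nu_i\\
&=\Pi(n;\nu)+O(n^{k-2}).
\end{align*}
The weight $z_\nu^{-1}$ is the probability that a random permutation of $m$ letters has cycle type $\nu$. The expected number of ordered tuples of distinct cycles with lengths $l_1,\dots,l_j$ is $1/(l_1\cdots l_j)$ if $\sum l_i\le m$, and zero otherwise. So, for $n>N$,
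\[
\sum_{m<n-N}\sum_{\nu\vdash m}\frac{m_a(\nu)}{z_\nu}=\sum_{l_1,\dots,l_j\ge1}\Bigl(n-N-\sum l_i\Bigr)_+\prod l_i^{a_i-1}=\kappa_a(n-N)+O(n^{|a|}).
\]
This proves \eqref{delta}.\qed

For example, $k=2$ gives $\Pi=u-2\sum v_i$, and $\delta_2(\alpha)=\alpha^2-2\alpha+\frac43$ on $[1,2]$.

\subsection{Proof of Lemma~\ref{upper}}
On $[1,N]$ write $f^\flat=f_1+f_2-f_3$, where
\[
f_1=\Lk-\sum_{r\mid s}c_rg_r,\qquad f_2=\sum_{r\mid s,\ r>P}c_rg_r,\qquad f_3=\sum_{r\nmid s,\ r\le P}c_rg_r .
\]
We bound the sum in the lemma for each piece.

\emph{The piece $f_1$.} Let $(a,s)=d$, and let $\chi_0$ be the principal character modulo $s$. The series $\sum_{n\equiv a\ (s)}\Lk(n)n^{-z}$ equals
\[
\frac1{\varphi(s/d)}\sum_{\chi\bmod s/d}\bar\chi(a/d)\sum_{j=0}^k\binom kj\Bigl(-\frac{L'}L(z,\chi\chi_0)\Bigr)^{k-j}\sum_{\substack{n\mid s^\infty\\(n,s)=d}}\frac{\Lambda^{*j}(n)\chi(n/d)}{n^z}.
\]
The last sum is $\lessapprox1$ for $\Re z\ge\frac12$. The polar part at $z=1$ depends on $a$ only through $d$. It follows that the polar part of $\sum\Lk(n)e(bn/r)n^{-z}$ is the same for all $b$ coprime to $r$. Detecting $n\equiv a$ by additive characters, we see that the displayed series times $x^{z-1}$ has residue $s^{-1}\sum_{r\mid s}c_r(a)g_r(x)$.

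For $0<x\le N$ put
\[
E_a(x)=\sum_{n\le x,\ n\equiv a\ (s)}\Lk(n)-\frac1s\sum_{r\mid s}c_r(a)\int_0^xg_r(u)\,du ,
\]
and let $E_a(x)=0$ for $x\le0$ and $E_a(x)=E_a(N)$ for $x>N$. Apply Perron's formula for each $\chi$, move to $\Re z=\frac12+\epsilon$ by GRH, and use orthogonality. This gives
\[
\sum_{a\bmod s}|E_a(x)|^2\lessapprox N,\qquad \sum_{a\bmod s}|\widehat E_a(\tfrac12+it)|^2\ll\bigl(N(2+|t|)\bigr)^\epsilon
\]
for every $\epsilon>0$. By \eqref{planch},
\[
\sum_a\int_0^\infty|E_a(x+ux)-E_a(x)|^2\frac{dx}{x^2}\lessapprox u\qquad(1/N\le u\le3).
\]

Let $h=sJ$. The partial sums of $f_1$ over the class $a$ differ from $E_a$ by $\lessapprox1$. So the sum in the lemma for $f_1$ is
\[
\lessapprox N+\frac1s\sum_a\int_\R|E_a(x+h)-E_a(x)|^2dx .
\]
The range $x\le h$ contributes $\lessapprox Nh$ to the sum of integrals. For $x>h$, compare both $E_a(x)$ and $E_a(x+h)$ with $E_a(x+h+v)$, and average over $v\in[h,2h]$. This bounds the remaining range by a constant times
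\[
\frac1h\sum_a\int_h^{3h}\int_{h<x\le N}|E_a(x+v)-E_a(x)|^2dx\,dv\lessapprox\frac1h\int_{h/N}^3\Bigl(\frac hu\Bigr)^3u\,du\ll Nh,
\]
where we put $v=ux$. Thus $f_1$ contributes $\lessapprox NJ$.

\emph{The piece $f_2$.} This vanishes if $s\le P$. Otherwise $\sum_{n\le N}c_r(n)^2\ll N\varphi(r)$ gives $\sum f_2(n)^2\lessapprox N/P$. So $f_2$ contributes $\lessapprox J^2N/P$.

\emph{The piece $f_3$.} Let $\kappa(\beta)=\min(N,\|\beta\|^{-1})$. The reduced fractions $b/r$ with $r\le P$ are $P^{-2}$-spaced, so $\sum_{r,b}\kappa(\beta+b/r)\ll N$. By partial summation and Cauchy--Schwarz,
\[
\Bigl|\sum_nf_3(n)e(n\beta)\Bigr|^2\lessapprox N\sum_{r\le P,\ r\nmid s}\frac1{r^2}\sum_{\substack{b\bmod r\\(b,r)=1}}\kappa(\beta+b/r).
\]
By Parseval, we must integrate this against $JK_J(s\beta)$.

For $u\notin\mathbb Z$ we have $\int_0^1\kappa(\beta)K_J(s\beta-u)\,d\beta\ll\LL/\|u\|$. Indeed, where $\|s\beta\|\le\|u\|/2$ we have $K_J\ll1/\|u\|$, and $\int\kappa\ll\LL$. Elsewhere the image of $\kappa(\beta)\,d\beta$ under $\beta\mapsto s\beta$ has density $\ll\LL/\|u\|$, and $\int K_J=1$. Finally $\sum_b\|sb/r\|^{-1}\ll r\LL$ when $r\nmid s$. So $f_3$ contributes $\lessapprox NJ$.\qed

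\subsection{Proof of Theorem~\ref{thmDer}}
By Lemma~\ref{shape},
\[
\mathcal J_k(T,2X)-\mathcal J_k(T,X)=\bigl(\mathcal D_k(\log X/\LL)\log2+o(1)\bigr)\LL^{2k-1},
\]
locally uniformly in $\log X/\LL\in(0,\alpha_0)$. Sum this over dyadic $X$ between $T^\epsilon$ and $N$. By \eqref{mvt} we have $\mathcal J_k(T,T^\epsilon)\ll(\epsilon\LL)^{2k}$ for large $T$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{DtoJ}
\LL^{-2k}\mathcal J_k(T,N)\to\int_0^\alpha\mathcal D_k(u)\,du\qquad(N=T^{\alpha+o(1)},\ \alpha<\alpha_0).
\end{equation}
Since $\mathcal D_k$ is continuous, the theorem follows from Lemma~\ref{sharp}.\qed

\subsection{Proof of Theorem~\ref{thmM}}
Under RH, Rodgers \cite{R1,R2} proved that
\[
\int_U^{2U}\bigl|Z(\tfrac12+\tfrac1{\log U}+it)\bigr|^2dt\ll U(\log U)^{2k}.
\]
We first deduce that, for $a$ in a compact subset of $(0,\infty)$ and all $\lambda\ge1$,
\begin{equation}\label{Zbound}
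\int_0^{\lambda T}|Z(\tfrac12+a/\LL+it)|^2dt\ll\lambda^{3/2}T\LL^{2k}.
\end{equation}
For $t\le T^{1/2}$ and $t\ge T^2$ it is enough to use the standard consequence of RH
\begin{equation}\label{ptwise}
\frac{\zeta'}\zeta(\tfrac12+a/\LL+it)\ll\LL\log(2+|t|).
\end{equation}
For the remaining $t$, the logarithmic derivative of Riemann's $\xi$-function is $\zeta'/\zeta+O(\LL)$. It has positive real part in $\Re s>\frac12$. By the Schwarz--Pick lemma, its modulus changes by a bounded factor when $\Re s-\frac12$ does. So Rodgers' bound applies on each dyadic range, and \eqref{Zbound} follows.

By \eqref{Zbound} and Cauchy--Schwarz, the holomorphic functions $\LL^{-2k}C_T(w/\LL)$ are eventually bounded on each compact subset of $\Re w>0$. By Vitali's theorem, (A) is equivalent to
\begin{equation}\label{vitali}
\LL^{-2k}C_T(w/\LL)\to\Phi_k(w)\quad\text{locally uniformly in }\Re w>0 .
\end{equation}

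Under RH we have $E(x)\ll x^{1/2+\epsilon}$, and $\widehat E(s)=Z(s)$ for $\frac12<\Re s<1$. Indeed, the integral of $E(x)x^{-s-1}$ over $x>1$ is $Z(s)/s$ minus its polar part at $1$, and the integral over $x<1$ is that polar part.

Let $\nu_T$ be the measure on $[0,\infty)$ with distribution function $\alpha\mapsto\LL^{-2k}\mathcal J_k(T,T^\alpha)$. Apply \eqref{planch} to $E$. The range $x<1$ contributes $O(1/T)$, so for real $w>0$
\[
\int e^{-w\alpha}d\nu_T(\alpha)=\frac{\LL^{-2k}}{2\pi T}\int_\R\bigl|(Z\omega_T)(\tfrac12+\tfrac w{2\LL}+it)\bigr|^2dt+o(1).
\]
By \eqref{Zbound}, these Laplace transforms are bounded for each $w>0$. By the continuity theorem, \eqref{Jasy} is therefore equivalent to their convergence to $\Phi_k(w)$, which is then locally uniform. Lemma~\ref{taub}, with $F(t)=\LL^{-2k}|Z(\frac12+\frac w{2\LL}+it)|^2$, shows that this convergence follows from \eqref{vitali} and implies (A). The local uniformity absorbs the difference between $\log T$ and $\log\lambda T$. Thus (A) is equivalent to \eqref{Jasy}.

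By monotonicity, \eqref{Jasy} is the same as \eqref{Jm} with $m=M_k$ and $\alpha_0=\infty$. Lemma~\ref{sharp}, with $\alpha_0=\infty$ and with $\alpha_0=2$, gives every assertion except the last.

For the last, assume (A) and let $\alpha\ge2$. Discard those $N\in[T^{3/2},T^{2\alpha}]$ for which $\mathcal B(T',N)>1$ for some power of two $T'\ge T/\LL$. By \eqref{Bavg}, \eqref{Jasy} and \eqref{mvt}, they have measure $\ll\LL^{2k+2}/T$. As $\mathcal B(T',N)/T'$ decreases with $T'$, the other $N$ satisfy $\mathcal B(T',N)\le2$ for all $T'\ge2T/\LL$. For these $N$, \eqref{ident} gives $\LL^{-2k}\mathcal I^*(\lambda T,N)\to M_k(\alpha)$ for every $\lambda>0$. It also gives $\mathcal I_k(T',N)\ll\LL^{2k}$ for all $T'\ge T$. Lemma~\ref{taub} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thmD}}
If $\mathcal D_k=\delta_k$, then (A) holds by \eqref{DtoJ} and Theorem~\ref{thmM}. So we may assume (A), and must show that $\mathcal D_k=\delta_k$ is equivalent to (C).

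For real $\psi\in C_c^\infty(0,\infty)$ put
\[
P_X(t)=\int_0^\infty\psi(x/X)x^{-1/2-it}dE(x)=\frac1{2\pi i}\int_{(1/\LL)}Z(\tfrac12+z+it)X^z\widetilde\psi(z)\,dz .
\]
Write $z_j=1/\LL+iy_j$, and let $C_T(z_1,z_2)$ denote the left side of \eqref{conj}. Then
\begin{equation}\label{double}
\frac1T\int_0^T|P_X(t)|^2dt=\frac1{4\pi^2}\iint_{\R^2}C_T(z_1,z_2)X^{z_1+z_2}\widetilde\psi(z_1)\widetilde\psi(z_2)\,dy_1dy_2 .
\end{equation}
Translating $t$ by $(y_1-y_2)/2$ and using \eqref{ptwise}, we have
\[
C_T(z_1,z_2)=C_T(z_1+z_2)+O\bigl(T^{-1/2}(1+|y_1|+|y_2|)^2\bigr).
\]
For $X=T^{\alpha+o(1)}$, Mellin convolution turns \eqref{double} into
\[
\frac1{2\pi}\int_\R C_T(z)X^z\widetilde{\psi^2}(z)\,dy+O(T^{-1/2}),\qquad z=2/\LL+iy .
\]
By \eqref{vitali}, the range $|y|\le U/\LL$ contributes
\[
\LL^{2k-1}\Bigl(\frac{\widetilde{\psi^2}(0)}{2\pi}\int_{-U}^U\Phi_k(2+iv)e^{\alpha(2+iv)}dv+o(1)\Bigr).
\]
By Laplace inversion, (C) is thus equivalent to the statement that, for all $\alpha$ and $\psi$,
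\begin{equation}\label{Pasy}
\frac1T\int_0^T|P_X(t)|^2dt=\bigl(\delta_k(\alpha)\widetilde{\psi^2}(0)+o(1)\bigr)\LL^{2k-1}.
\end{equation}

Now take $dG=\psi(x/X)\,dE$ in \eqref{planch}. Integration by parts gives
\[
G(x+x/T)-G(x)=\psi(x/X)\Delta_k(x;x/T)+O(X^{1/2+\epsilon}/T),
\]
and the error term occurs only for $x\asymp X$. It changes the square root of the left side of \eqref{planch} by $O(X^\epsilon T^{-1/2})$. The functions $\psi^2$ suffice to test vague convergence of positive measures. By Lemma~\ref{shape}, $\mathcal D_k=\delta_k$ is therefore equivalent to \eqref{Pasy} with its left side replaced by
\[
\frac1{2\pi T}\int_\R|P_X(t)\omega_T(\tfrac12+it)|^2dt .
\]
Either form gives $\int_0^{T'}|P_X|^2\ll T'\LL^{2k-1}$ for $T\le T'\le X$, and the mean value theorem gives the same for $T'>X$. So the two forms are equivalent by Lemma~\ref{taub}.

Finally, assume \eqref{decay}. The range $U/\LL\le|y|\le\LL^\eta$ contributes $\ll\LL^{2k-1}(U^{-c}+\LL^{-c})$ to the integral in (C). The rest is negligible, by \eqref{ptwise} and the rapid decay of $\widetilde{\psi^2}$.\qed

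\subsection{Proof of Theorem~\ref{thmQ}}
On squarefree integers, $(\Lk)^2=k!\,(\Lambda\log)^{*k}$. On the other integers both sides are $\ll(\log n)^k\Lk(n)$, and the sum of $\Lk(n)$ over non-squarefree $n\le X$ is $\ll X(\log X)^{k-2}$. The prime number theorem then gives
\begin{equation}\label{diag}
\sum_{n\le X}\Lk(n)^2=\frac{k!}{(2k-1)!}X(\log X)^{2k-1}+O\bigl(X(\log X)^{2k-2}\bigr).
\end{equation}
If $X<q$, each class contains at most one $n$. So $X\mathcal W_k(X;q)$ differs from \eqref{diag} by $O(X^2(\log q)^{2k-2}/q)$, and the theorem holds for every $q$.

For $X\ge q$, take powers of two $Q$ and $N$ with $Q<q\le2Q$ and $N/2<X\le N$, and put $\LL=\log N$. For large $Q$ we have $N^{2/3+4\eta}\le Q\le N$, with a small $\eta=\eta(\varepsilon)>0$. Set
\[
P=N^{1/3-\eta},\qquad R=X/q\le N^{1/3-4\eta},\qquad I=\int_1^Xg_1(x)\,dx .
\]
The multiples of $q$ contribute $\lessapprox R$ to $\sum_{n\le X}\Lk(n)$. This sum and the residue in the definition of $\mathcal W_k$ each differ from $I$ by $\lessapprox N^{1/2}$. Centring the class sums at their own mean, we obtain
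\begin{equation}\label{open}
X\mathcal W_k(X;q)=\sum_{\substack{m,n\le X\\ m\equiv n\ (q)}}\Lk(m)\Lk(n)-\frac{I^2}q+O(N^{5/6}).
\end{equation}
In the terms $m\ne n$ we insert $\Lk=f^\flat+f^\sharp$.

\emph{The terms $f^\flat f^\flat$.} By Lemma~\ref{upper}, $f^\flat$ satisfies \eqref{hyp} with $B\lessapprox N^{1+\eta}$. The bound in Lemma~\ref{large} is then $\lessapprox QN^{2-2\eta}$. So, apart from $O(Q^{1-\eta/2})$ moduli, these terms are $O(N^{1-\eta/2})$ for all $X\le N$. For each $Q$ there are $O(\log Q)$ values of $N$, and no further moduli will be discarded.

\emph{The mixed terms.} Let $\mathcal S(d,a)=\max_y|\sum_{n\le y,\,n\equiv a\ (d)}f^\flat(n)|$. For $d\le P$, use Lemma~\ref{upper} and \eqref{RM} with $s=d$ and $J=\lceil2N/d\rceil$, keeping only $-N<n\le0$. Each class occurs $\gg J$ times, so $\sum_{a\bmod d}\mathcal S(d,a)^2\lessapprox N$.

Insert $c_r(m)=\sum_{d\mid(r,m)}d\mu(r/d)$ in $f^\sharp(m)$ and sum by parts. As $(q,d)=1$, the mixed terms are
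\[
\lessapprox\sum_{d\le P}\sum_{|j|\le R}\mathcal S(d,qj)\lessapprox\sum_{d\le P}\bigl(R(1+R/d)N\bigr)^{1/2}\ll P(RN)^{1/2}\le N^{1-3\eta}.
\]

\emph{The terms $f^\sharp f^\sharp$.} Let $G_r=g_r\one_{[1,X]}$, and put
\[
\rho_r(h)=\int_\R G_r(x)G_r(x+h)\,dx,\qquad \Gamma_r(\beta)=\int_\R G_r(x)e(x\beta)\,dx .
\]
The periodic function $c_{r_1}(n)c_{r_2}(n+h)$ has mean value $\one_{r_1=r_2}c_{r_1}(h)$. By the divisor formula for $c_r$, its sum over an interval of length at most $N$ differs from the expected value by $\lessapprox r_1r_2$. By partial summation, the terms with $m-n=h$ therefore equal $\sum_{r\le P}c_r(h)\rho_r(h)$ with an error $\lessapprox P^2$.

We have $RP^2\le N^{1-6\eta}$, and $c_r(qj)=c_r(j)$ because $q>P$ is prime. Hence \eqref{open} becomes
\begin{equation}\label{near}
X\mathcal W_k(X;q)=\sum_{n\le X}\Lk(n)^2+\sum_{r\le P}\bigl(\Sigma_r-\varphi(r)\rho_r(0)\bigr)+O(N^{1-\eta/2}),
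\end{equation}
where, by Poisson summation,
\[
\Sigma_r:=\sum_{j\in\mathbb Z}c_r(j)\rho_r(qj)-\one_{r=1}\frac{I^2}q=\frac1q\sum_{l\ne0,\ (l,r)=1}\Bigl|\Gamma_r\Bigl(\frac l{qr}\Bigr)\Bigr|^2 .
\]

Put $\gamma_r=\LL^{k-1}/\varphi(r)$. Lemma~\ref{main} gives $\rho_r\ll X\gamma_r^2$ and $\Gamma_r(\beta)\ll\gamma_r\min(X,1/|\beta|)$. The second expression for $\Sigma_r$ is thus $\ll\gamma_r^2\min(qr^2,Xr)$. So
\[
\sum_{r\le R}\Sigma_r\ll X\LL^{2k-2},\qquad \sum_{R<r\le R\LL}\bigl|\Sigma_r-\varphi(r)\rho_r(0)\bigr|\ll X\LL^{2k-2}\log\LL .
\]
For $r>R\LL$ we use the first expression. Since $|c_r(j)|\le(r,j)$, it gives $\Sigma_r-\varphi(r)\rho_r(0)\ll\tau(r)RX\gamma_r^2$, where $\tau$ is the divisor function. These terms sum to $O(X\LL^{2k-2})$.

Finally $\rho_r(0)=Xg_r(X)^2+O(X\gamma_r^2/\LL)$. By \eqref{near}, \eqref{diag} and \eqref{arith},
\[
\mathcal W_k(X;q)=\frac{k!\,(\log X)^{2k-1}}{(2k-1)!}-H_k\Bigl(\log X,\log\frac Xq\Bigr)+O(\LL^{2k-2}\log\LL).
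\]
The theorem follows from \eqref{delta} and the homogeneity of $H_k$.\qed

\subsection{Proof of Proposition~\ref{false}}
Fix a non-zero $\psi\ge0$ in $C_c^\infty(0,\infty)$ and a number $0<\epsilon<\theta-1-\xi$. Let $\nabla F(X)=F(2X)-F(X)$, and take $X\asymp T\LL^{-\epsilon}$.

Suppose that \eqref{conj} holds with $Y=\LL^\eta$, and insert it in \eqref{double}. The range $\max|y_j|>Y/2$ contributes $O(\LL^{-10})$ by \eqref{ptwise}. The main term is
\[
\LL^{2k-1}\int_0^\infty\psi(x/X)^2\delta_k\Bigl(\frac{\log x}\LL\Bigr)\frac{dx}x .
\]
By \eqref{delta}, this is a polynomial in $\log X$ of degree $2k-1$, so $\nabla^{2k}$ annihilates it. In the error term, $\nabla^{2k}$ inserts the factor $(2^z-1)^{2k}\ll\min(|z|,1)^\theta$. Hence
\begin{equation}\label{pred}
\nabla^{2k}\frac1T\int_0^T|P_X(t)|^2dt\ll\LL^{2k-1+\xi-\theta}=o(\LL^{2k-2-\epsilon}).
\end{equation}

Choose a smooth even $W$ supported in $[-2,2]$, with $W=1$ on $[-1,1]$ and $\int W=0$. Apply \eqref{pred} at heights $\lambda T$ for $1\le\lambda\le2$, and integrate against $\lambda W'(\lambda)$. This gives
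\begin{equation}\label{pred2}
\nabla^{2k}\frac1T\int_\R W(t/T)|P_X(t)|^2dt=o(\LL^{2k-2-\epsilon}).
\end{equation}

We now compute the left side directly. Write $P_X=D-M$, where $D$ is the sum over $n$ and $M$ is the integral involving $g_1$. Then
\[
|P_X|^2=|D|^2-|M|^2-2\Re(P_X\overline M).
\]
The diagonal terms of $|D|^2$ contribute zero, because $\int W=0$. The other terms of $|D|^2$ contribute $\ll_B\LL^{2k}(X/T)^B$ for every $B\ge2$. We have $M(t)\ll X^{1/2}\LL^k(1+|t|)^{-10}$, and $P_X(t)\ll\LL^{2k}$ for $|t|\le2T$ by \eqref{ptwise}. So the cross term contributes $O(T^{-1/4})$. By Plancherel's formula for $M$,
\[
\frac1T\int_\R W(t/T)|P_X(t)|^2dt=-\frac{2\pi}T\int_0^\infty g_1(x)^2\psi(x/X)^2dx+O(\LL^{-10}).
\]
The main term is $X/T$ times a fixed polynomial in $\log X$ of degree exactly $2k-2$, and $\nabla$ preserves the leading coefficient. The left side of \eqref{pred2} thus has exact order $\LL^{2k-2-\epsilon}$, which is a contradiction.

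For characters, put $\LL=\log q$ and take $X\asymp q\LL^{-\epsilon}$. Let $P_\chi$ be $\sum\Lk(n)\chi(n)n^{-1/2}\psi(n/X)$, with the polar term removed when $\chi=\chi_0$. The proof of \eqref{pred} shows that the conjecture implies
\[
\nabla^{2k}\frac1{q-1}\sum_{\chi\bmod q}|P_\chi|^2=o(\LL^{2k-2-\epsilon}).
\]
Every $n$ that occurs is less than $q$, so orthogonality gives
\[
\frac1{q-1}\sum_\chi|P_\chi|^2=\sum_n\frac{\Lk(n)^2\psi(n/X)^2}n-\frac{D(0)^2-|P_{\chi_0}|^2}{q-1}.
\]
Here $P_{\chi_0}\ll\LL^{2k}$ and $D(0)\sim\widetilde\psi(\frac12)X^{1/2}g_1(X)$. Subtract the same identity for a prime $q'\in[2q,4q]$, keeping $X$ fixed. The sums over $n$ cancel. Applying $\nabla^{2k}$ to what remains gives a quantity of exact order $\LL^{2k-2-\epsilon}$, again a contradiction.

Finally, suppose that \eqref{conj} holds for $Y=T^\gamma$ with error $o(\LL^{2k})$. Let $1<\beta<\min(\gamma,2)$. Take $z_1=\bar z_2=1/(2\LL)+ijT$, and average over the integers $0\le j<T^{\beta-1}$. This gives $C_{T^\beta}(1/\LL)\sim\LL^{2k}\Phi_k(1)$. The conjecture at height $T^\beta$ gives $C_{T^\beta}(1/\LL)\sim(\beta\LL)^{2k}\Phi_k(\beta)$. So $w^{2k}\Phi_k(w)$ is constant on an interval, and hence everywhere. Then $\delta_k$ is a multiple of $\alpha^{2k-1}$, contrary to \eqref{delta}.\qed

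\end{document}
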